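# Rime coordinates and the Gerstenhaber–Giaquinto boundary conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerstenhaber and Giaquinto conjectured that, for coprime $i<n$, the triangular $r$-matrix carried by the maximal parabolic subalgebra $\mathfrak p_i\subset\mathfrak{sl}_n$ lies in the orbit closure of the generalized Cremmer–Gervais $r$-matrix $r_{i,n}$. We prove this for all $i$ and $n$, by extending the "rime" form of Ogievetsky and Popov to every $r_{i,n}$. We also prove the quantum version, with a closed formula for the limiting $R$-matrix. Finally, in every complex simple Lie algebra, we determine all boundary solutions whose carrier contains a Cartan subalgebra.

## 1. Introduction

### 1.1. The problem

Let $\mathfrak g$ be a complex simple Lie algebra. For $r\in\wedge^2\mathfrak g$ consider
$$[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}].$$
If this vanishes, $r$ solves the classical Yang–Baxter equation (CYBE). If it is a nonzero invariant, $r$ solves the modified equation (MCYBE). Let $\mathcal C$ and $\mathcal M$ be the respective solution sets in $\mathbb P(\wedge^2\mathfrak g)$. The *carrier* of a solution $b$ of the CYBE is the smallest subspace $\mathfrak s$ with $b\in\wedge^2\mathfrak s$. It is a subalgebra.

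Belavin and Drinfeld [BD] classified $\mathcal M$, but no comparable classification of $\mathcal C$ exists. Gerstenhaber and Giaquinto [GG1] called the points of $\mathcal C\cap\overline{\mathcal M}$ *boundary solutions*, and asked whether at least these can be classified.

Let $\mathfrak p_i\subset\mathfrak{sl}_n$ be the stabilizer of $\langle e_1,\dots,e_i\rangle$. By a theorem of Elashvili, it is the carrier of a solution of the CYBE exactly when $\gcd(i,n)=1$ (see [GG1]). The same pairs index the generalized Cremmer–Gervais solutions $r_{i,n}$ of the MCYBE, recalled in (3) below.

**Conjecture** ([GG1, Conj. 5.7]; see also [J1]). *For coprime $i<n$, the solution of the CYBE with carrier $\mathfrak p_i$ lies in the closure of the $SL_n$-orbit of $[r_{i,n}]$.*

### 1.2. Previous results

Gerstenhaber and Giaquinto proved the conjecture for $i=1$, $i=n-1$ and $(i,n)=(2,5)$. Johnson proved it for $i=n-2$ [J1], and then for $n\equiv\pm1\pmod i$ and for $(5,12)$ [J2]. To my knowledge these are the best previous results. Up to the symmetry $i\leftrightarrow n-i$, the first case they leave open is $(5,13)$.

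The quantum problem is to quantize these solutions by limits of solutions of the modified quantum Yang–Baxter equation. It was posed in [GG2] and solved there for $n=3$. Endelman and Hodges [EH] solved it for the original Cremmer–Gervais matrices ($i=1$ or $n-1$). They conjectured that the same picture holds for other Belavin–Drinfeld $r$-matrices [EH, §2.1].

On the classification question, [GG1] constructs several families of boundary solutions and shows by a dimension count that non-boundary solutions exist in large rank.

### 1.3. New results

**Theorem A.** *Let $\gcd(i,n)=1$, and let $b$ be any solution of the CYBE with carrier $\mathfrak p_i$. For small $t\ne0$ there are $p_t\in SL_n$ such that*
$$b=\lim_{t\to0}\ t\,(\operatorname{Ad}p_t\otimes\operatorname{Ad}p_t)\,r_{i,n}.$$
*Thus the conjecture holds. Moreover, the solutions with carrier conjugate to $\mathfrak p_i$ are dense in an irreducible component of $\mathcal C\cap\overline{SL_n\cdot[r_{i,n}]}$, of dimension $n^2-3$.*

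Use the trace form to identify a tensor $r\in M_n\otimes M_n$ with an operator $r^\sharp$ on $M_n$, and write $T^\flat$ for the tensor of an operator $T$ (see §2). Let $\Pi$ be the flip of $\mathbb C^n\otimes\mathbb C^n$. The quantum Yang–Baxter equation (QYBE) is $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$.

**Theorem B.**

1. *Let $S\subset M_n$ be a unital associative subalgebra. Suppose that for some $X\in M_n$ the form $\omega(a',a)=\operatorname{tr}(X[a',a])$ is nondegenerate on $S\cap\mathfrak{sl}_n$. Put $b=\omega^{-1}$ and $K=b^\sharp$. Then $K$ is nilpotent, and*
$$R_b(\hbar)=1+\hbar\left(K\left(1+\tfrac{\hbar}{n}K\right)^{-1}\right)^{\flat}=1+\hbar b+O(\hbar^2)$$
*satisfies the QYBE and $R_{21}R_{12}=1$.*

2. *For coprime $i<n$, the matrix $R_{i,n}(\hbar)$ defined in (10) is a Hecke solution of the QYBE quantizing $r_{i,n}$. With $b$ and $p_t$ as in Theorem A,*
$$R_b(\hbar)=\lim_{t\to0}\,(p_t\otimes p_t)\,R_{i,n}(t\hbar)\,(p_t\otimes p_t)^{-1}.$$
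*The associated modified $R$-matrices have the same limit.*

Part 1 applies in particular to all Frobenius parabolic and seaweed subalgebras of $\mathfrak{sl}_n$. Part 2 proves the Endelman–Hodges conjecture for all generalized Cremmer–Gervais triples.

**Theorem C.** *Let $b$ be a solution of the CYBE in a complex simple Lie algebra $\mathfrak g$, whose carrier $\mathfrak s$ contains a Cartan subalgebra $\mathfrak h$. Let $H$ be the corresponding maximal torus of the adjoint group. Then $b$ is a boundary solution if and only if*
$$\mathfrak s=\mathfrak m^z\oplus(\mathfrak n\cap\mathfrak n')\tag{$*$}$$
*for some $z\in H$ and some parabolic subalgebras $\mathfrak m\oplus\mathfrak n$ and $\mathfrak m\oplus\mathfrak n'$ with a common Levi factor $\mathfrak m\supset\mathfrak h$. Here $\mathfrak m^z$ is the fixed subalgebra of $\operatorname{Ad}z$.*

*Every intersection of two parabolic subalgebras has the form $(*)$. For $\mathfrak g=\mathfrak{sl}_n$, these are the only subalgebras of that form.*

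So, in every type, each solution of the CYBE with a parabolic or seaweed carrier is a boundary solution. We do not classify boundary solutions whose carrier contains no Cartan subalgebra.

### 1.4. Method and credits

Ogievetsky and Popov [OP] wrote the Cremmer–Gervais matrix in a "rime" basis, where it depends on parameters $\phi_1,\dots,\phi_n$. A change of basis removes these parameters. Keeping them, however, makes the unitary limit immediate: one sets $\phi_j=1+t\mu_j+o(t)$. They also related this form to a non-homogeneous associative Yang–Baxter equation and to Rota–Baxter operators.

We follow this idea, replacing $(\phi_j)$ by a matrix $g\in GL_n$ in general position with respect to an $i$-dimensional subspace. An open-orbit argument replaces their explicit change of basis, and the limit is taken along $g=e^{tX}$.

The description of $r$-matrices by Lagrangian subalgebras is classical [BD, STS, St], and the subalgebras in §6.2 are of the type studied by Karolinsky and by Evens and Lu [EL]. The linear algebra of §§3–4 resembles that used for solutions with spectral parameter coming from bundles on singular cubics [BK, BH]. The passage from the associative to the quantum equation in Lemma 4 follows Polishchuk [P]. Associative formulas for quantum Belavin–Drinfeld matrices such as $R_{i,n}$ are due to Schedler [Sch]. All the steps we need are proved below.

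## 2. Preliminaries

Fix a nondegenerate invariant form $\langle\,,\rangle$ on $\mathfrak g$. On $\mathfrak{sl}_n$ and $M_n$ we use $\operatorname{tr}(xy)$. For $r=\sum x_k\otimes y_k$ put $r^\sharp(y)=\sum\langle y_k,y\rangle x_k$, and let $T\mapsto T^\flat$ be the inverse map. Then $r_{21}$ corresponds to the adjoint operator. On $M_n$ we have $\mathrm{id}^\flat=\Pi$. We write $x\wedge y=\frac12(x\otimes y-y\otimes x)$.

We use two standard facts [BD, STS, St].

First, for $r\in\wedge^2\mathfrak g$ and $\rho=r^\sharp$, consider the equation
$$[\rho x,\rho y]-\rho\big([\rho x,y]+[x,\rho y]\big)=-t^2[x,y].\tag{1}$$
The CYBE is (1) with $t=0$, and the MCYBE is (1) with some $t\neq0$.

Second, solutions $b$ of the CYBE with carrier $\mathfrak s$ correspond bijectively to nondegenerate 2-cocycles $\omega$ on $\mathfrak s$, through
$$\omega(a',b^\sharp y)=\langle a',y\rangle\qquad(a'\in\mathfrak s,\ y\in\mathfrak g).\tag{2}$$
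We write $b=\omega^{-1}$.

Suppose a subalgebra $\mathfrak s$ contains $\mathfrak h$, and let $\Delta$ be its set of roots. Then $\mathfrak s=\mathfrak k\oplus\mathfrak u$, where $\mathfrak k\supset\mathfrak h$ is reductive with roots $\Delta\cap-\Delta$, and $\mathfrak u$ is the ideal spanned by the remaining root spaces. Let $\mathfrak z(\mathfrak k)\subset\mathfrak h$ be the centre of $\mathfrak k$.

**Lemma 1.** *Every 2-cocycle on such an $\mathfrak s$ has the form*
$$\omega(a',a)=\langle X,[a',a]\rangle+\langle a',Ca\rangle=\langle a',[a,X]+Ca\rangle,$$
*where $X\in\mathfrak g$ and $C$ is a skew operator on $\mathfrak g$ with image in $\mathfrak z(\mathfrak k)$. For $\mathfrak s=\mathfrak p_i$ we have $C=0$.*

*Proof.* The algebra $\mathfrak h$ acts semisimply on cochains and trivially on cohomology. So, modulo coboundaries, $\omega$ has weight zero. A form of weight zero vanishes when one argument lies in $\mathfrak u$, so it descends to $\mathfrak k$. By Whitehead's lemmas, $H^2(\mathfrak k)=\wedge^2\mathfrak z(\mathfrak k)^*$, which gives the formula. For $\mathfrak p_i$ the centre $\mathfrak z(\mathfrak k)$ is one-dimensional. ∎

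Since $C$ is skew, it kills $\mathfrak z(\mathfrak k)^\perp$. In particular it kills every root space.

## 3. The rime form of $r_{i,n}$

Fix coprime $i<n$. Let $P\subset M_n$ be the associative algebra stabilizing $U=\langle e_1,\dots,e_i\rangle$. Its orthogonal complement $N=P^\perp$ is the upper right block, which is an ideal of $P$. Put
$$E=\{(a,d)\in P\times P:\ a-d\in N\}.$$
This is a unital associative algebra of dimension $\dim P+\dim N=n^2$. On $E$ we have $\operatorname{tr}a=\operatorname{tr}d$. Hence $E=\mathbb C(1,1)\oplus E_0$, where $E_0$ consists of the traceless pairs.

For $g\in GL_n$ and $\lambda\in\mathbb C^\times$ define
$$D_{g,\lambda}:E\to M_n,\qquad D_{g,\lambda}(a,d)=a-\lambda\,gdg^{-1}.$$
It sends $(1,1)$ to $(1-\lambda)1$ and maps $E_0$ into $\mathfrak{sl}_n$. When it is invertible, let $T_{g,\lambda}(y)$ be the first component of $D_{g,\lambda}^{-1}(y)$.

Call $g$ *admissible* if $D_{g,1}:E_0\to\mathfrak{sl}_n$ is bijective, or equivalently if $D_{g,1}(E)=\mathfrak{sl}_n$. In that case $T_{g,\lambda}$ is rational in $\lambda$ and acts on scalar matrices by $(1-\lambda)^{-1}$. Its restriction to $\mathfrak{sl}_n$ is regular at $\lambda=1$. Denote the value there by $T_g$, and put
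$$r_g=(T_g-\tfrac12)^\flat\in\mathfrak{sl}_n\otimes\mathfrak{sl}_n.$$

*Relation to* [OP]. Let $i=1$, and use a basis in which $g=\operatorname{diag}(\phi_1,\dots,\phi_n)$ and $gU$ is spanned by $(1,\dots,1)$. The equation $D_{g,1}(a,d)=y$ forces all rows of $y-(a-gag^{-1})$ to be equal. Therefore
$$T_g(y)_{jk}=\frac{\phi_k}{\phi_k-\phi_j}(y_{jk}-y_{kk})\qquad(j\ne k).$$
These are the off-diagonal entries of the rime Rota–Baxter operator in [OP, §5.4].

### 3.1. The cyclic shift

Read indices modulo $n$. Let $c\,e_j=e_{j-i}$ and $\sigma=\operatorname{Ad}c$. Let $\pi$ be the projection of $M_n$ onto the block diagonal matrices with blocks of sizes $i$ and $n-i$. Put
$$\tau=\pi\sigma^{-1},\qquad\theta=\sigma\pi=\tau^*.$$
Thus $\tau(e_{jk})=e_{j+i,k+i}$ if $j,k$ are both $\le n-i$ or both $>n-i$, and $\tau(e_{jk})=0$ otherwise.

Both $\tau$ and $\theta$ preserve the spaces $\mathfrak n_+$ and $\mathfrak n_-$ of strictly upper and strictly lower triangular matrices, and both are nilpotent on these spaces. Indeed, $\tau$ adds $i$ modulo $n$ to the smaller index of an off-diagonal matrix unit, and kills the unit if that index equals $n-i$. By coprimality every such unit is eventually killed.

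For $j\ne k$ define $s_{jk}\in\{1,\dots,n-1\}$ by $j-k\equiv s_{jk}\,i\pmod n$. The generalized Cremmer–Gervais $r$-matrix is ([GG1, §2], [J2, §2])
$$r_{i,n}=\sum_{j<k}\Big(e_{jk}\wedge e_{kj}+2\sum_{s\ge1}e_{jk}\wedge\tau^s(e_{kj})+\big(\tfrac{2s_{jk}}n-1\big)\,e_{jj}\wedge e_{kk}\Big).\tag{3}$$

**Lemma 2.** *The matrix $c$ is admissible and $r_c=r_{i,n}$. For $\lambda^n\neq1$,*
$$T_{c,\lambda}=\begin{cases}\sum_{s\ge0}\lambda^s\theta^s&\text{on }\mathfrak n_+,\\[2pt] -\sum_{s\ge1}\lambda^{-s}\tau^s&\text{on }\mathfrak n_-,\\[2pt] (1-\lambda\sigma)^{-1}&\text{on diagonal matrices.}\end{cases}\tag{4}$$
*The trace of this operator on $M_n$ is $\binom n2+\frac n{1-\lambda^n}$.*

*Proof.* We solve $a-\lambda\sigma d=y$ with $(a,d)\in E$.

- For $y\in\mathfrak n_+$, take $a=(1-\lambda\theta)^{-1}y$ and $d=\pi a$.
- For $y\in\mathfrak n_-$, put $w=-(1-\lambda^{-1}\tau)^{-1}y$. Then $w\in\mathfrak n_-\subset\sigma(P)$. Take $d=\lambda^{-1}\sigma^{-1}w$ and $a=\pi d=\lambda^{-1}\tau w$.
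- For diagonal $y$, take $a=d=(1-\lambda\sigma)^{-1}y$.

So $D_{c,\lambda}$ is onto, hence bijective, and (4) holds. Since $\sigma$ permutes the $e_{jj}$ in a single cycle, the trace equals $\binom n2+\sum_{\zeta^n=1}(1-\lambda\zeta)^{-1}$, as claimed.

At $\lambda=1$ the first two constructions still work, and $1-\sigma$ is invertible on traceless diagonal matrices. So $c$ is admissible.

By (3), the operator $r_{i,n}^\sharp+\frac12$ equals $\sum_{s\ge0}\theta^s$ on $\mathfrak n_+$ and $-\sum_{s\ge1}\tau^s$ on $\mathfrak n_-$. On diagonal matrices it equals $\sum_{m=0}^{n-1}(\frac12-\frac mn)\sigma^m$. Finally,
$$(1-\sigma)\sum_{m=0}^{n-1}\Big(\frac12-\frac mn\Big)\sigma^m=1-\frac1n\sum_{m=0}^{n-1}\sigma^m,$$
which is the identity on traceless diagonal matrices. Hence $r_{i,n}^\sharp+\frac12=T_c$ on $\mathfrak{sl}_n$. ∎

### 3.2. A change of basis removes the parameter $g$

**Lemma 3.** *If $g$ is admissible, there is $p\in P\cap SL_n$, independent of $\lambda$, such that*
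$$T_{g,\lambda}=\operatorname{Ad}p\circ T_{c,\lambda}\circ\operatorname{Ad}p^{-1}.$$
*In particular, $r_g=(\operatorname{Ad}p\otimes\operatorname{Ad}p)\,r_{i,n}$.*

*Proof.* The unit group $E^\times$ is an algebraic group with Lie algebra $E$. Let $E^\times\times\mathbb C^\times$ act on $GL_n$ by $(p,q,\zeta)\cdot g=\zeta\,pgq^{-1}$. The tangent space to the orbit at $g$ is
$$\{ag-gd:(a,d)\in E\}+\mathbb Cg=\big(D_{g,1}(E)+\mathbb C1\big)g.$$
So the orbit of every admissible $g$ is Zariski open. Since $GL_n$ is irreducible, there is only one open orbit. By Lemma 2 it contains $c$. Thus $g=\zeta\,pcq^{-1}$ for some $(p,q)\in E^\times$ and $\zeta\in\mathbb C^\times$.

Conjugation by $(p,q)$ is an automorphism of $E$, and
$$D_{g,\lambda}(pap^{-1},qdq^{-1})=p\,D_{c,\lambda}(a,d)\,p^{-1}.$$
This gives the formula. Rescaling $p$ to have determinant 1 does not change $\operatorname{Ad}p$. ∎

## 4. Proof of Theorem A

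By Lemma 1, $b=\omega^{-1}$ with $\omega(a',a)=\operatorname{tr}(X[a',a])$. Put $g_t=e^{tX}$. Define a linear map $L_{t,u}:P\times N\to M_n$ by
$$L_{t,u}(a,\xi)=t^{-1}D_{g_t,\,e^{-tu}}(a,\ a-t\xi).$$
It extends holomorphically to $t=0$, with
$$L_{0,u}(a,\xi)=ua+[a,X]+\xi.\tag{5}$$
Since $N=P^\perp$, for $a'\in P$ we have
$$\operatorname{tr}\big(a'L_{0,u}(a,\xi)\big)=\omega(a',a)+u\operatorname{tr}(a'a).\tag{6}$$

Take $u=0$ and restrict to maps $\mathfrak p_i\times N\to\mathfrak{sl}_n$. Both spaces have dimension $n^2-1$. If $L_{0,0}(a,\xi)=y$, then (6) and (2) give $a=b^\sharp y$. In particular $L_{0,0}$ is injective, hence bijective.

It follows that $L_{t,0}$ is bijective for small $t$. So $g_t$ is admissible for small $t\ne0$, and $t\,T_{g_t}(y)$ is the first component of $L_{t,0}^{-1}(y)$. Letting $t\to0$ gives $t\,T_{g_t}\to b^\sharp$, and therefore
$$t\,r_{g_t}\longrightarrow b.$$
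By Lemma 3, $r_{g_t}=(\operatorname{Ad}p_t\otimes\operatorname{Ad}p_t)\,r_{i,n}$ for some $p_t\in SL_n$. This proves the conjecture.

For the last assertion, let $Z=\overline{SL_n\cdot[r_{i,n}]}$. The map $\tau$ preserves the difference of the indices of a matrix unit that it does not kill. So (3) is fixed under conjugation by all matrices $\operatorname{diag}(\zeta,\zeta^2,\dots,\zeta^n)$, and $\dim Z\le n^2-2$. Since $Z$ is irreducible and not contained in $\mathcal C$, we get $\dim(Z\cap\mathcal C)\le n^2-3$.

Let $Y$ be the set of classes of solutions with carrier conjugate to $\mathfrak p_i$. We have shown that $Y\subset Z\cap\mathcal C$. The set $Y$ is a homogeneous bundle over the Grassmannian of conjugates of $\mathfrak p_i$, which has dimension $n^2-1-\dim\mathfrak p_i$. The fibre is a nonempty open subset of the projectivized space of 2-coboundaries of $\mathfrak p_i$, so it has dimension $\dim[\mathfrak p_i,\mathfrak p_i]-1=\dim\mathfrak p_i-2$. Thus $Y$ is irreducible of dimension $n^2-3$, and $\overline Y$ is a component of $Z\cap\mathcal C$. ∎

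## 5. Proof of Theorem B

### 5.1. A criterion for the QYBE

**Lemma 4.** *Let $T_u$ be a meromorphic family of operators on $M_n$, and let $\kappa\in\mathbb C$. Suppose that*

- (a) $T_u(x)\,T_v(y)=T_{u+v}\big(T_u(x)\,y+x\,T_v(y)-\kappa\,xy\big)$;
- (b) $T_u^*+T_{-u}=\kappa\,\mathrm{id}$;
- (c) $uT_u(x)\to\frac1n\operatorname{tr}(x)\,1$ *as* $u\to0$.

*Put $r(u)=T_u^\flat$, and let $\psi(u)$ be the trace of the operator $T_u$. Then each $r(u)$ satisfies the QYBE, and*
$$r(u)r(-u)=\kappa\,r(u)\Pi-(r(u)\Pi)^2=n^{-2}\psi'(u)\cdot1\otimes1.\tag{7}$$

*Proof.* It suffices to treat generic $u$. Condition (b) says
$$\Pi\,r(u)\,\Pi+r(-u)=\kappa\Pi.\tag{8}$$
This gives the first equality in (7). For $F(u)=r(u)r(-u)$ it also gives $F(-u)=\Pi F(u)\Pi$.

Let $(x_k)$ and $(x^k)$ be dual bases of $M_n$, so that $r(u)=\sum T_u(x_k)\otimes x^k$ and $\Pi=\sum x_k\otimes x^k$. Applying (a) and then (8),
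$$r(u)r(v)=(T_{u+v}\otimes\mathrm{id})\big(r(u)\Pi+\Pi r(v)-\kappa\big)=(T_{u+v}\otimes\mathrm{id})\big(\Pi\,(r(v)-r(-u))\big).$$
Let $v\to-u$ and use (c). We obtain
$$F(u)=\tfrac1n\,1\otimes\operatorname{tr}_1\big(\Pi\,r'(-u)\big)\in1\otimes M_n.$$
Since $F(u)=\Pi F(-u)\Pi$, it also lies in $M_n\otimes1$. So $F(u)$ is a scalar. We have $\operatorname{tr}(\Pi\,r(v))=\psi(v)$, so taking the trace shows that this scalar is $n^{-2}\psi'(-u)$. By (b), $\psi'$ is even. This proves (7).

Next, in tensor form (a) reads
$$r_{12}(u)r_{13}(v)=r_{13}(u+v)r_{32}(u)+r_{23}(v)r_{12}(u+v)-\kappa\,r_{13}(u+v)\Pi_{23}.$$
Indeed, multiplying on the right by $1\otimes x\otimes y$ and taking traces in the last two factors gives (a). By (8), this becomes
$$r_{12}(u)r_{13}(v)=r_{23}(v)r_{12}(u+v)-r_{13}(u+v)r_{23}(-u).\tag{9}$$
Put $v=u$ in (9) and multiply on the right by $r_{23}(u)$. Treating $F(u)=F(-u)$ as a scalar, we get
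$$r_{12}(u)r_{13}(u)r_{23}(u)=r_{23}(u)r_{12}(2u)r_{23}(u)-F(u)\,r_{13}(2u).$$
Now put $v=u$ in (9) and exchange the factors 2 and 3. Using (8) and $\Pi_{23}r_{13}=r_{12}\Pi_{23}$, we find
$$r_{13}(u)r_{12}(u)=r_{12}(2u)r_{23}(u)-r_{23}(-u)r_{13}(2u).$$
Multiplying on the left by $r_{23}(u)$ gives the same right-hand side as before. This is the QYBE. ∎

### 5.2. Part 1

Put $\mathfrak s=S\cap\mathfrak{sl}_n$. Choose $h_0\in\mathfrak s$ with $\omega(h_0,a)=\operatorname{tr}(Xa)$ for all $a\in\mathfrak s$, and let $\delta=\operatorname{ad}h_0|_{\mathfrak s}$. Then
$$\omega(\delta a',a)+\omega(a',\delta a)=\omega(h_0,[a',a])=\omega(a',a).$$
Combining this with $\omega(a',Ka)=\operatorname{tr}(a'a)$ and the invariance of the trace form gives $[\delta,K]=K$ on $\mathfrak s$. So every positive power of $K|_{\mathfrak s}$ is a commutator and has trace zero. Hence $K|_{\mathfrak s}$ is nilpotent. Since $K(M_n)\subset\mathfrak s$, so is $K$.

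For $u\ne0$ define
$$T_u(y)=\frac{\operatorname{tr}y}{nu}\,1+K(1+uK)^{-1}y.$$
By (2) and the decomposition $S=\mathbb C1\oplus\mathfrak s$, the element $a=T_u(y)$ is the unique element of $S$ such that
$$\omega(a',a)+u\operatorname{tr}(a'a)=\operatorname{tr}(a'y)\quad\text{for all }a'\in S.$$
Equivalently, $ua+[a,X]\equiv y\pmod{S^\perp}$.

The space $S^\perp$ is an $S$-bimodule. So for $a=T_u(x)$ and $a'=T_v(y)$,
$$(u+v)aa'+[aa',X]=(ua+[a,X])\,a'+a\,(va'+[a',X])\equiv xa'+ay\pmod{S^\perp}.$$
This is (a) with $\kappa=0$. Conditions (b) and (c) follow from the formula for $T_u$ and from $K^*=-K$. Since $K$ is nilpotent, $\psi(u)=1/u$.

Now $R_b(nu)=nu\,T_u^\flat$. By Lemma 4 it satisfies the QYBE, and (7) gives $(R_b\Pi)^2=1$, which is $R_{21}R_{12}=1$. ∎

For example, in $\mathfrak{sl}_2$ the solution $b=h\otimes e-e\otimes h$ gives the Jordanian matrix $1+\hbar b+\hbar^2e\otimes e$.

### 5.3. Part 2

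We apply Lemma 4 to the family $T_{c,e^{-u}}$, with $\kappa=1$. Let $x=D_{c,\lambda}(a,d)$ and $y=D_{c,\mu}(a',d')$. Then $(aa',dd')\in E$ and
$$D_{c,\lambda\mu}(aa',dd')=aa'-(a-x)(a'-y)=ay+xa'-xy.$$
This is (a). When $\lambda\mu=1$ the left side is traceless, which gives (b). Condition (c) holds because $c$ is admissible. By Lemma 2,
$$n^{-2}\psi'(u)=-\frac{e^{-nu}}{(1-e^{-nu})^2}.$$

Define, using the explicit formula (4),
$$R_{i,n}(\hbar)=(1-e^{-\hbar})\,\big(T_{c,\,e^{-\hbar/n}}\big)^\flat.\tag{10}$$
By Lemma 4 it satisfies the QYBE, and (7) becomes the Hecke relation
$$(R_{i,n}\Pi-1)(R_{i,n}\Pi+e^{-\hbar})=0.$$
Splitting $M_n=\mathbb C1\oplus\mathfrak{sl}_n$ and using Lemma 2, we have
$$T_{c,\lambda}^\flat=\frac{1\otimes1}{n(1-\lambda)}+r_{i,n}+\frac12\Big(\Pi-\frac{1\otimes1}{n}\Big)+O(1-\lambda).$$
Hence $R_{i,n}(\hbar)=1+\hbar\big(r_{i,n}+\frac12(\Pi-1)\big)+O(\hbar^2)$. The associated unitary solution of the modified QYBE [EH, §2.1] is
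$$Q_{i,n}(\hbar)=\frac{2R_{i,n}(\hbar)-(1-e^{-\hbar})\Pi}{1+e^{-\hbar}}=1+\hbar\,r_{i,n}+O(\hbar^2).$$

Fix $\hbar=nu\ne0$; the case $\hbar=0$ is trivial. By (5) and §5.2 with $S=P$, the map $L_{0,u}$ is invertible, and the first component of its inverse is the operator $T_u$ of §5.2. Therefore $t\,T_{g_t,e^{-tu}}\to T_u$. By Lemma 3,
$$(p_t\otimes p_t)R_{i,n}(t\hbar)(p_t\otimes p_t)^{-1}=\frac{1-e^{-t\hbar}}t\,\big(t\,T_{g_t,e^{-tu}}\big)^\flat\longrightarrow\hbar\,T_u^\flat=R_b(\hbar).$$
Since $\Pi$ commutes with $p_t\otimes p_t$, the conjugates of $Q_{i,n}(t\hbar)$ have the same limit. ∎

## 6. Proof of Theorem C

Let $\Phi$ be the root system of $(\mathfrak g,\mathfrak h)$.

### 6.1. Subalgebras of the form $(*)$

*In $(*)$ we may assume that $\mathfrak m^z$ and $\mathfrak m$ have the same centre.* To see this, choose a generic element $y$ of the real span of the coroots that lies in the centre of $\mathfrak m^z$. Decompose $\mathfrak m=\mathfrak m_-\oplus\mathfrak m_0\oplus\mathfrak m_+$ by the sign of $\operatorname{ad}y$. Replace $(\mathfrak m,\mathfrak n,\mathfrak n')$ by $(\mathfrak m_0,\ \mathfrak n\oplus\mathfrak m_+,\ \mathfrak n'\oplus\mathfrak m_-)$. This changes neither $\mathfrak m^z$ nor $\mathfrak n\cap\mathfrak n'$, and the centres now agree.

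In $\mathfrak{sl}_n$ the algebra $\mathfrak m^z$ is a Levi subalgebra, so it is the centralizer of its centre. After the reduction we therefore have $\mathfrak m^z=\mathfrak m$, and $\mathfrak s=(\mathfrak m\oplus\mathfrak n)\cap(\mathfrak m\oplus\mathfrak n')$.

Conversely, in any $\mathfrak g$, two parabolic subalgebras contain a common Cartan subalgebra. With respect to any such subalgebra, their root sets are $\{\alpha(y)\ge0\}$ and $\{\alpha(y')\ge0\}$ for some real $y,y'$. Let $\mathfrak m$ be the centralizer of $y$ and $y'$. Let $\mathfrak n$ be the sum of the root spaces for which $(\alpha(y),\alpha(y'))$ is lexicographically positive. Define $\mathfrak n'$ in the same way from $(\alpha(y'),\alpha(y))$. The intersection of the two given parabolic subalgebras is then $\mathfrak m\oplus(\mathfrak n\cap\mathfrak n')$, which is $(*)$ with $z=1$.

It remains to prove the equivalence. Write $b=\omega^{-1}$, with $X$ and $C$ as in Lemma 1.

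### 6.2. Sufficiency

Give $\mathfrak g\oplus\mathfrak g$ the form $\langle a,a'\rangle-\langle d,d'\rangle$. Suppose $\mathfrak l$ is an isotropic subalgebra on which $D(a,d)=a-d$ is a bijection onto $\mathfrak g$. Then $\mathfrak l=\{(Ty,\,Ty-y):y\in\mathfrak g\}$ for some operator $T$. Isotropy says that $\rho=T-\frac12$ is skew. Closure under the bracket is (1) with $t=\frac12$. So $\rho^\flat$ solves the MCYBE.

Assume $(*)$, with $\mathfrak k=\mathfrak m^z$ and $\mathfrak z(\mathfrak k)=\mathfrak z(\mathfrak m)$. Then $\vartheta_t=\operatorname{Ad}z\circ e^{-tC}$ is an orthogonal automorphism of $\mathfrak m$. Hence
$$\mathfrak l_t=\big\{\big(x+\nu,\ e^{t\operatorname{ad}X}(\vartheta_tx+\nu')\big):\ x\in\mathfrak m,\ \nu\in\mathfrak n,\ \nu'\in\mathfrak n'\big\}$$
is an isotropic subalgebra of dimension $\dim\mathfrak g$.

We have $\mathfrak s^\perp=\mathfrak k'\oplus(\mathfrak n+\mathfrak n')$, where $\mathfrak k'$ is the sum of the root spaces of $\mathfrak m$ not fixed by $z$. So each $\xi\in\mathfrak s^\perp$ can be written as
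$$\xi=(1-\operatorname{Ad}z)\zeta+\eta+\eta',$$
with $\zeta\in\mathfrak k'$, $\eta\in\mathfrak n$ and $\eta'\in\mathfrak n'$ chosen linearly in $\xi$. Define $J_t:\mathfrak s\times\mathfrak s^\perp\to\mathfrak l_t$ by
$$J_t(a,\xi)=\Big(a+t\zeta+t\eta,\ \ e^{t\operatorname{ad}X}\big(e^{-tC}a+t(\operatorname{Ad}z)\zeta-t\eta'\big)\Big).$$
To see that this lies in $\mathfrak l_t$, write $a=a_0+w$ with $a_0\in\mathfrak k$ and $w\in\mathfrak n\cap\mathfrak n'$. Then take $x=a_0+t\zeta$, $\nu=w+t\eta$ and $\nu'=w-t\eta'$.

The maps $L_t=t^{-1}DJ_t$ converge as $t\to0$ to
$$L_0(a,\xi)=[a,X]+Ca+\xi.$$
For $a'\in\mathfrak s$ we have $\langle a',L_0(a,\xi)\rangle=\omega(a',a)$. As in §4, it follows that $L_0$ is bijective and that the first component of $L_0^{-1}$ is $b^\sharp$.

So for small $t\neq0$ the map $D:\mathfrak l_t\to\mathfrak g$ is onto, hence bijective. Let $T_t$ be the corresponding operator. Then $t\,T_t(y)$ is the first component of $J_t(L_t^{-1}y)$, which tends to $b^\sharp y$. Thus $t\,(T_t-\frac12)^\flat\to b$, and $b$ is a boundary solution.

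### 6.3. Necessity

Suppose $b$ is a boundary solution. The set $\mathcal M$ is locally closed, so its Zariski and classical closures agree. Hence there are skew operators $\rho_j\to b^\sharp$ satisfying (1) with parameters $t_j\ne0$. By continuity $t_j\to0$. We pass to subsequences freely.

**Step 1: Lagrangian subalgebras.** Let $O_t=\mathbb C[\varepsilon]/(\varepsilon^2-t^2)$. Identify all the Lie algebras $\mathfrak g\otimes O_t$ with the vector space $\mathfrak g\oplus\varepsilon\mathfrak g$, and write $\operatorname{ad}_t$ for their adjoint actions. The form
$$(x+\varepsilon y,\ x'+\varepsilon y')=\langle x,y'\rangle+\langle y,x'\rangle$$
is invariant for every $t$. By (1), $\mathfrak l_j=\{\rho_jy+\varepsilon y:y\in\mathfrak g\}$ is a Lagrangian subalgebra of $\mathfrak g\otimes O_{t_j}$. In the Grassmannian these subspaces converge to
$$\{b^\sharp y+\varepsilon y\}=\{a+\varepsilon([a,X]+Ca+\xi):\ a\in\mathfrak s,\ \xi\in\mathfrak s^\perp\}.$$

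Replace $\mathfrak l_j$ by its image under $\exp\operatorname{ad}_{t_j}(\varepsilon X)$. It is still a Lagrangian subalgebra, and the limit becomes
$$\mathfrak l=\{x+\varepsilon Cx:x\in\mathfrak h\}\oplus\bigoplus_{\alpha\in\Phi}\mathfrak g_\alpha\otimes\Lambda_\alpha.$$
Here $\Lambda_\alpha\subset O_0$ is the span of $1$ (included if $\alpha\in\Delta$) and $\varepsilon$ (included if $-\alpha\notin\Delta$). Thus
$$\mathfrak g_\alpha\subset\mathfrak u\iff\Lambda_\alpha=O_0,\qquad\quad\mathfrak g_\alpha\subset\mathfrak k\iff\Lambda_\alpha=\mathbb C\cdot1.\tag{11}$$

**Step 2: we may assume that $\mathfrak l_j$ is graded by roots.** Choose $x\in\mathfrak h$ such that the numbers $\alpha(x)$, $\alpha\in\Phi$, are nonzero and distinct. Put $\hat x=x+\varepsilon Cx\in\mathfrak l$, and choose $\hat x_j\in\mathfrak l_j$ tending to $\hat x$. Consider the map
$$(t,w,y)\mapsto\big(t,\ \exp(\operatorname{ad}_tw)\,y\big),\qquad w\in\bigoplus_\alpha(\mathfrak g_\alpha\oplus\varepsilon\mathfrak g_\alpha),\quad y\in\mathfrak h\oplus\varepsilon\mathfrak h.$$
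Its derivative at $(0,0,\hat x)$ is invertible, because $\operatorname{ad}_0\hat x$ is invertible on each $\mathfrak g_\alpha\otimes O_0$. By the inverse function theorem, $\hat x_j=\exp(\operatorname{ad}_{t_j}w_j)\,y_j$ with $w_j\to0$ and $y_j\to\hat x$.

Replace $\mathfrak l_j$ by $\exp(-\operatorname{ad}_{t_j}w_j)\,\mathfrak l_j$. The limit is unchanged, and now $y_j\in\mathfrak l_j$. The operator $\operatorname{ad}_{t_j}y_j$ kills $\mathfrak h\otimes O_{t_j}$. It preserves each $\mathfrak g_\alpha\otimes O_{t_j}$, with eigenvalues tending to $\alpha(x)$. For large $j$ these spectra are disjoint. Since the operator preserves $\mathfrak l_j$, we get
$$\mathfrak l_j=\big(\mathfrak l_j\cap(\mathfrak h\otimes O_{t_j})\big)\oplus\bigoplus_\alpha\mathfrak g_\alpha\otimes\Lambda_{\alpha,j},\qquad\Lambda_{\alpha,j}\to\Lambda_\alpha.$$

**Step 3: the two parabolic subalgebras.** Identify $O_{t_j}$ with the algebra $\mathbb C^2$ by $\varepsilon\mapsto(t_j,-t_j)$. Since $\mathfrak l_j$ is a subalgebra,
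$$\Lambda_{\alpha,j}\Lambda_{\beta,j}\subset\Lambda_{\alpha+\beta,j}\qquad\text{whenever }\alpha+\beta\in\Phi.\tag{12}$$
Since $\mathfrak l_j$ is Lagrangian, $\Lambda_{-\alpha,j}$ is the orthogonal complement of $\Lambda_{\alpha,j}$ for the form $x_1x_1'-x_2x_2'$. So, up to order, the pair $(\Lambda_{\alpha,j},\Lambda_{-\alpha,j})$ has one of three types:
$$(\mathbb C^2,\ 0),\qquad\big(\mathbb C(1,0),\ \mathbb C(0,1)\big),\qquad\big(\mathbb C(1,\gamma),\ \mathbb C(1,\gamma^{-1})\big)\ \text{ with }\gamma=\gamma_j(\alpha)\neq0.$$
We may assume that, for each $\alpha$, the type and the order do not depend on $j$. Let $\Psi$ be the set of roots of the third type.

Let $\Gamma$ (respectively $\Gamma'$) be the set of $\alpha$ for which $\Lambda_{\alpha,j}$ has nonzero first (respectively second) projection. By (12) these sets are closed. By the list of types,
$$\Gamma\cup-\Gamma=\Gamma'\cup-\Gamma'=\Phi,\qquad\Gamma\cap-\Gamma=\Gamma'\cap-\Gamma'=\Psi.$$
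They are therefore the root sets of parabolic subalgebras $\mathfrak m\oplus\mathfrak n$ and $\mathfrak m\oplus\mathfrak n'$, whose common Levi factor $\mathfrak m$ has root system $\Psi$. The roots of $\mathfrak n\cap\mathfrak n'$ are those with $\Lambda_{\alpha,j}=\mathbb C^2$. By (11), $\mathfrak u=\mathfrak n\cap\mathfrak n'$.

**Step 4: the element $z$.** Let $\Sigma$ be the root system of $\mathfrak k$. The lines $\mathbb C(1,0)$ and $\mathbb C(0,1)$ are $\mathbb C(t_j\pm\varepsilon)$, and they tend to $\mathbb C\varepsilon$. Also
$$(1,\gamma)=\frac{1+\gamma}2+\frac{1-\gamma}{2t_j}\,\varepsilon.$$
So (11) gives, along any subsequence,
$$\Sigma=\{\alpha\in\Psi:\ \gamma_j(\alpha)=1+o(t_j)\}.\tag{13}$$

By (12), $\gamma_j(\alpha+\beta)=\gamma_j(\alpha)\gamma_j(\beta)$ whenever $\alpha,\beta,\alpha+\beta\in\Psi$. Together with $\gamma_j(-\alpha)=\gamma_j(\alpha)^{-1}$, this shows that $\gamma_j$ extends to a character of the lattice $\mathbb Z\Psi$.

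Put $A=\mathbb Z\Psi\cap\mathbb Q\Sigma$. Each $\beta\in A$ has a multiple $m\beta\in\mathbb Z\Sigma$ with $m\ge1$, so $\gamma_j(\beta)^m=1+o(t_j)$. Apply this to a basis of $A$ and pass to a subsequence. We obtain a character $\chi$ of $A$ such that
$$\gamma_j(\beta)=\chi(\beta)\,(1+o(t_j))\qquad(\beta\in A).$$
By (13), a root $\alpha\in\Psi\cap A$ lies in $\Sigma$ exactly when $\chi(\alpha)=1$.

The group $\mathbb Z\Psi/A$ is free. So a generic extension of $\chi$ to $\mathbb Z\Psi$ satisfies $\chi(\alpha)\ne1$ for each of the finitely many $\alpha\in\Psi\setminus A$. Extend it further to $\mathbb Z\Phi$. The result is an element $z\in H$ with $\mathfrak m^z=\mathfrak k$. This proves $(*)$. ∎

### 6.4. An explicit non-boundary solution

In $\mathfrak{sl}_7$, let $f_1,\dots,f_6$ be the matrix units
$$e_{12},\ e_{13},\ e_{14},\ e_{52},\ e_{63},\ e_{74}.$$
They commute, and their roots form a basis of $\mathfrak h^*$. Let $h_1,\dots,h_6$ be the dual basis of $\mathfrak h$. Then $b=\sum h_k\wedge f_k$ solves the CYBE. Its carrier $\mathfrak s$ is a direct sum of six two-dimensional nonabelian Lie algebras, so it is Frobenius. We claim that $b$ is not a boundary solution.

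Otherwise, by Theorem C, $\mathfrak s$ is an intersection of two parabolic subalgebras. So there are points $v_1,\dots,v_7\in\mathbb R^2$ such that, for $j\neq k$, we have $e_{jk}\in\mathfrak s$ exactly when $v_j\ge v_k$ in both coordinates.

The points $v_5,v_6,v_7$ are pairwise incomparable. By the symmetry of the configuration, we may assume that $v_5$ lies northwest of $v_6$ and $v_7$ lies southeast of it. Each term of the sequence $v_5,v_2,v_1,v_4,v_7$ is incomparable with $v_6$, so it lies in one of these two open quadrants. Consecutive terms are comparable, so they lie in the same quadrant. Hence $v_5$ and $v_7$ lie in the same quadrant, a contradiction.
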